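\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\def\R{{\mathbb R}}
\def\O{\Omega}
\def\p{\partial}
\def\e{\varepsilon}
\def\l{\lambda}
\def\t{\theta}
\def\D{\Delta}
\def\ms{\mathscr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[A sublinear problem in convex planar domains]
{Non-negative solutions of a sublinear elliptic problem in convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The non-negative solutions of the Dirichlet problem for $-\D u=\l u-au^p$, with $0<p<1$ and $a>0$, are described for every $\l$ in any planar domain whose boundary is smooth and positively curved. There is a sharp threshold, $\Sigma_1$, which depends on the domain only through its inradius. If $\l<\Sigma_1$, every solution is a single bump, with convex support and exactly one critical point where it is positive. If $\l\geq\Sigma_1$, the solutions are precisely the sums of disjoint translates of one radial bump. No symmetry, stability or energy bound is assumed. The proof also shows that, in such domains, every positive solution of $-\D u+u=u^q$, $q>1$, has a unique critical point.
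\end{abstract}

\subjclass[2020]{35B09, 35B38, 35B32, 35J61, 35R35}
\keywords{Non-negative solutions. Sublinear elliptic problems. Convex domains. Critical points. Multi-bump solutions. Global structure.}

\maketitle

\section{Introduction}

\noindent This paper deals with the boundary value problem
\begin{equation}\label{1.1}
\left\lbrace\begin{array}{ll}-\D u=\l u-au^p&\quad\hbox{in }\O,\\ u=0&\quad\hbox{on }\p\O,\end{array}\right.
\end{equation}
where $p\in(0,1)$ and $a>0$ are constants. Throughout, $\O\subset\R^2$ is a bounded convex domain whose boundary is smooth and has positive curvature. By a solution we mean a function $u\in C^2(\bar\O)$ with $u\geq0$ and $u\not\equiv0$.

Let $\sigma_1$ be the first Dirichlet eigenvalue of $-\D$. L\'opez-G\'omez, Rabinowitz and Zanolin \cite[Th.~2.1]{LRZ} proved, in any dimension, that a component of solutions, $\ms D^+$, bifurcates from $(\sigma_1,\infty)$ and has $\l$-projection $(\sigma_1,\infty)$. There are no solutions for $\l\leq\sigma_1$. For an interval they found all the solutions by phase plane analysis. Below a threshold the solution has one bump, and from the threshold on every solution is made of copies of one compactly supported bump. They left the structure of the solution set in higher dimensions as an open question. Our main goal is to show that this picture holds in convex planar domains, for all $\l$.

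Two known facts about $-\D u=u-u^p$ in $\R^2$ will be used.
\begin{itemize}
\item[(K1)] There is exactly one solution $U_*(|x|)$ which is positive and radially decreasing in some disc $|x|<R_*$ and vanishes outside it \cite{KK}.
\item[(K2)] Every non-negative $C^1$ solution with compact support and connected positivity set is radially decreasing about a point \cite{SZ}. Hence it is a translate of $U_*$.
\end{itemize}
Let $r_j$ be the largest $r$ such that $\O$ contains $j$ disjoint open discs of radius $r$, and set
$$
\Sigma_j:=\Big(\frac{R_*}{r_j}\Big)^2,\qquad \hat u_\l(x):=\Big(\frac a\l\Big)^{\frac1{1-p}}U_*(\sqrt\l\,|x|).
$$

\begin{theorem}\label{th1.1}
{\rm (a)} If $\l<\Sigma_1$ and $u$ solves \eqref{1.1}, then $\{u>0\}$ is convex and contains exactly one critical point of $u$, which is a nondegenerate maximum. Moreover, $\nabla u\not\equiv0$ on $\p\O$.

{\rm (b)} If $\l\geq\Sigma_1$, the solutions of \eqref{1.1} are exactly the functions
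$$
\hat u_\l(x-x_1)+\dots+\hat u_\l(x-x_j),\qquad j\geq1,
$$
for which the open discs of radius $R_*/\sqrt\l$ about $x_1,\dots,x_j$ are disjoint and lie in $\O$.
\end{theorem}

Let $\ms D_j^+$ be the set of pairs $(\l,u)$ for which $u$ has $j$ positive local maxima. The theorem has the following consequences.
\begin{itemize}
\item Each $\ms D_j^+$ is open and closed in the solution set, and $\ms D^+\subset\ms D_1^+$.
\item The $\l$-projection of $\ms D_j^+$ is $[\Sigma_j,\infty)$ if $j\geq2$. The simplices of \cite{LRZ} are replaced by the configuration spaces of $j$ hard discs in $\O$.
\item Every solution with $\l\geq\Sigma_1$ has $\max u=U_*(0)(a/\l)^{1/(1-p)}$. This confirms, in the present setting, the conjecture of \cite[Sect.~2]{LRZ} that $u\to0$ along $\ms D^+$.
\end{itemize}

Theorem \ref{th1.1} will be deduced from a result of independent interest for
\begin{equation}\label{1.2}
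-\D u=f(u),\quad u>0\quad\hbox{in }\O,\qquad u=0\quad\hbox{on }\p\O,
\end{equation}
under the following assumption.
\begin{itemize}
\item[(H)] $f\in C^{1,\alpha}_{\rm loc}[0,\infty)\cap C^\infty(0,\infty)$ for some $\alpha>0$, $f(0)=0$, $f<0$ in $(0,1)$ and $f>0$ in $(1,\infty)$. The function $f(t)/t$ is non-decreasing, and $tf'(t)/f(t)$ is strictly decreasing in $(1,\infty)$.
\end{itemize}

\begin{theorem}\label{th1.2}
If {\rm (H)} holds, every solution of \eqref{1.2} has exactly one critical point, which is a nondegenerate maximum. In particular, this is so for $f(u)=u^q-u$ with any $q>1$.
\end{theorem}

We turn to earlier work. The existence of positive and of compactly supported solutions of \eqref{1.1} was studied in \cite{DHI}. For sums of radial bumps in the whole space, see also \cite{CEF}.

Whether a positive solution in a convex domain has a single critical point is an old question. It does under symmetry assumptions \cite{GNN}, and, in the plane, if it is semistable \cite{CC,DGM}. Under (H) the solutions are unstable, and $f$ changes sign. For $-\e^2\D u+u=u^q$, solutions with a fixed number $k\geq2$ of spikes were excluded in strictly convex domains as $\e\to0$ in \cite{DY}. Very recently, uniqueness for $f(u)=u^q$ in convex planar domains was proved in \cite{BCDT} and \cite{CLPZZ}, by showing that every solution is a ground state, whose shape was known from \cite{Lin}. For general $f$ the superlevel sets need not be convex \cite{HNS,Zh}.

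Our proof attaches to each point the radial solution which is tangent to $u$ there. This device goes back to Hopf; see \cite{Mira} for its use in overdetermined problems. We combine it with the potential, $Y$, of the stress tensor, which for harmonic functions underlies Traizet's correspondence \cite{Tr}. The map $Y$ sends $\p\O$ to a convex curve. The idea of comparing solutions through this curve was suggested by the comparison of boundary fluxes in \cite{BCDT}. The main new tools are a maximum principle for the centers of the tangent radial solutions, measured in the $Y$-plane, and a family of convex bodies which would have to contain the image of a saddle point, but cannot.

Section 2 studies the radial solutions, and Section 3 proves the maximum principle. Section 4 treats solutions whose critical points are nondegenerate. Section 5 removes this restriction and passes to the non-Lipschitz equation. Theorem \ref{th1.1} is proved in Section 6.

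\section{The radial solutions}

\noindent Condition (H) is assumed in Sections 2--4. Let $F(t)=\int_0^tf$ and let $\beta>1$ be its positive zero. By (H), $tf'\geq f$ and $tf\geq2F$. For $M>\beta$, let $U=U_M(r)$ solve
$$
(rU')'=-rf(U),\qquad U(0)=M,\quad U'(0)=0.
$$
Set $G=-U'$ and $\Pi=G^2/2+F(U)$, so that $\Pi'=-G^2/r$. We consider $U$ on the largest interval starting at $0$ on which $U\geq0$ and $\Pi>0$. There $G>0$ for $r>0$, because at a first zero of $G$ we would have $f(U)\leq0$ and so $\Pi\leq0$. Also, $U$ takes values below $\beta$ on this interval.

Thus $r$, $G$ and $\Pi$ can be regarded as functions of $M$ and of the height $t=U$. The symbol $\p_M$ will denote differentiation at fixed height. For $\mu\geq0$, define $T_\mu\geq\beta$ by $F(T_\mu)=\mu$, and set
$$
R_\mu:=(\Pi-\mu)\,r,\qquad S_\mu(t):=\int_0^t\sqrt{2(\mu-F)}\quad(0\leq t\leq T_\mu).
$$
Since $\p_tr=-1/G$ and $\p_t\Pi=G/r$,
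\begin{equation}\label{2.1}
\p_tR_\mu=\frac G2+\frac{\mu-F}{G},\qquad \p_t\p_MR_\mu=\frac{\Pi-\mu}{G^2}\,\p_MG.
\end{equation}
In particular,
\begin{equation}\label{2.2}
\p_tR_\mu\geq S_\mu'\quad\hbox{for } t\leq T_\mu,\quad\hbox{with equality where }\Pi=\mu.
\end{equation}

\begin{lemma}\label{le2.1}
{\rm (a)} For $t<M$, we have $\p_MG>0$, and $\p_MR_\mu>0$ wherever $\Pi\geq\mu$.

{\rm (b)} The map $(M,y)\mapsto\big(U_M(|y|),\nabla_yU_M(|y|)\big)$ is a diffeomorphism onto the set of $(t,\xi)\in[0,\infty)\times\R^2$ such that $|\xi|^2/2+F(t)>0$.
\end{lemma}

\begin{proof}
(a) Let $\phi(r)$ be the derivative of $U_M(r)$ with respect to $M$ at fixed $r$. Then $\p_Mr=\phi/G$ and
\begin{equation}\label{2.3}
rG\,\p_MG=(rf-G)\phi-rG\phi',\qquad \p_MR_\mu=\frac{\Pi-\mu}G\,\phi+rG\,\p_MG.
\end{equation}
The function $rG\,\p_MG$ vanishes at $r=0$, and its derivative in $r$ is $G\phi/r$. This proves (a) up to the first zero, $r_0$, of $\phi$.

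Beyond $r_0$ we use the comparison function of Kwong \cite{Kw}, $\zeta=rU'+kU$. The Wronskian $W=r(\zeta\phi'-\phi\zeta')$ satisfies
$$
W'=r\phi\,\Psi(U),\qquad \Psi(t)=2f-k(tf'-f).
$$
If $U(r_0)>1$, then by (H) there is a $k>0$ such that $\Psi>0$ above $U(r_0)$ and $\Psi\leq0$ below it. If $U(r_0)\leq1$, take $k=0$; then $W(r_0)=r_0^2U'\phi'>0$ and $\Psi\leq0$ below $U(r_0)$. In both cases $W(r_0)>0$, so $\zeta(r_0)<0$, and $W$ stays positive while $\phi<0$. Moreover, $\zeta$ stays negative, since
$$
(rG/U)'=r(G^2+Uf)/U^2,\qquad G^2+Uf\geq2\Pi>0.
$$
At a second zero of $\phi$ we would have $W\leq0$. Hence $\phi<0$ for all $r>r_0$, and
$$
\frac{\phi'}\phi>\frac{\zeta'}\zeta=\frac{rf+kG}{rG-kU}\geq\frac fG.
$$
By \eqref{2.3}, $rG\,\p_MG>G|\phi|$ and $\p_MR_0>(G/2-F/G)|\phi|$. Thus $\p_MR_0>0$ for $t\leq\beta$, and then for all $t$ by \eqref{2.1}. Finally, $\p_MR_\mu\geq\p_MR_0$ where $\phi<0$.

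(b) The map is a local diffeomorphism, by (a) if $y\neq0$, and because $f(M)>0$ if $y=0$. Fix $t$, and consider the open set of those $M>\max\{t,\beta\}$ for which $U_M$ reaches the height $t$ with $\Pi>0$. Since $\Pi(M,t)$ increases with $M$, this set has no finite right endpoint. At its left endpoint $\Pi(M,t)$ tends to $\max\{F(t),0\}$. It remains to see that large $M$ belong to it and that $G(M,t)\to\infty$.

By (H), $f(M/2)\geq cf(M)$ for large $M$, and so $rG\geq cM$ when $U=M/2$. The function $rG$ keeps increasing until $U=\beta$. By Sturm comparison, this happens at a radius bounded independently of $M$. After that, $|(rG)'|\leq Cr$. So $G\geq c'M$ from the height $\beta$ down to $0$, and also at any fixed height above $\beta$.
\end{proof}

For $\mu>0$ and $M>T_\mu$, let $t_\mu(M)\geq0$ be the lowest height at which $\Pi\geq\mu$, and set
$$
\psi^\pm_\mu(M):=R_\mu(M,t_\mu(M))\pm S_\mu(t_\mu(M)).
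$$
The second term vanishes if $t_\mu=0$. If $t_\mu>0$, the first term vanishes, and \eqref{2.2} gives $S_\mu'\,t_\mu'=-\p_MR_\mu$. Therefore $\psi^\pm_\mu$ is continuous and piecewise $C^1$, and by \eqref{2.1},
\begin{equation}\label{2.4}
|(\psi_\mu^\pm)'(M)|=\p_MR_\mu(M,t_\mu(M))<\p_MR_\mu(M,t)\quad\hbox{if } t_\mu(M)<t<M.
\end{equation}

\section{A maximum principle for the tangent radial solutions}

\noindent Theorem \ref{th1.2} is clear for a radial solution in a disc. In Sections 3 and 4, $u$ is a solution of \eqref{1.2} which is not radial. Set $g=|\nabla u|$ and
$$
P:=F(u)+g^2/2,\qquad Q:=F(u)-g^2/2.
$$
Where $g>0$, write $\nabla u=gn$, with $n=n(\t)=(\cos\t,\sin\t)$, and let $\tau=\tau(\t)=(\sin\t,-\cos\t)$. Subscripts $n$ and $\tau$ denote directional derivatives. The equation gives
\begin{equation}\label{3.1}
P_n=g^2\t_\tau,\quad P_\tau=-g^2\t_n,\qquad\hbox{so}\qquad \operatorname{div}(g^{-2}\nabla P)=\operatorname{div}(g^2\nabla\t)=0.
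\end{equation}
On $\p\O$ we have $g>0$ by Hopf's lemma, $n$ is the inner normal, and $\t_\tau$ is the curvature $\kappa>0$. So $P_n>0$ there.

For $\mu\geq0$ the $\R^2$-valued form $(P-\mu)\,dx-\nabla u\,du$ is closed, again by the equation. Let $Y_0$ be a primitive for $\mu=0$, and let $Y_\mu=Y_0-\mu x$. Then
\begin{equation}\label{3.2}
DY_\mu\,\tau=(P-\mu)\tau,\qquad DY_\mu\,n=(Q-\mu)n.
\end{equation}
Hence $Y_0$ maps $\p\O$ onto the boundary of a convex body, $K$, and preserves the normals.

By Lemma \ref{le2.1}, each $x$ with $P(x)>0$ determines a unique radial solution $U_{M(x)}(|\cdot-z(x)|)$ having the same value and gradient as $u$ at $x$. In this way $R_\mu$ and $\psi^\pm_\mu$ become functions of $x$. Define
$$
Z_\mu(x):=Y_\mu(x)+(P(x)-\mu)(z(x)-x)=Y_\mu+R_\mu n .
$$
For a radial solution this map is constant.

We will use the theorem of Hartman and Wintner \cite{HW}. Let $w\not\equiv0$ solve $\D w+b\cdot\nabla w+cw=0$, with smooth coefficients, and let $w$ and $\nabla w$ vanish at $x_0$. Then there is a homogeneous harmonic polynomial $H\neq0$ of degree $k\geq2$ such that
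\begin{equation}\label{3.3}
w(x_0+y)=H(y)+o(|y|^k),\qquad\nabla w(x_0+y)=\nabla H(y)+o(|y|^{k-1}).
\end{equation}

\begin{lemma}\label{le3.1}
{\rm (a)} If $\mu>0$ and $|e|=1$, the functions $Z_\mu\cdot e-\psi_\mu^\pm$ have no local maximum in $\O\cap\{P>\mu\}$.

{\rm (b)} The function $M(x)$ has no local minimum in $\O\cap\{P>0,\ g>0\}$.
\end{lemma}

\begin{proof}
Let $v$ be the radial solution tangent to $u$ at $x_0$. By unique continuation, $w=u-v$ does not vanish identically near $x_0$, so it satisfies \eqref{3.3}. The maps $Y_\mu$ of $u$ and $v$ differ by a constant plus $O(|y|^k)$. The pair $(R_\mu n,M)$ is a smooth function of $(u,\nabla u)$, and $(Z_\mu,M)$ is constant for $v$. Suppose $g(x_0)>0$. Up to $o(|y|^{k-1})$, the increments from $x_0$ to $x_0+y$ are then
$$
\delta Z_\mu=\frac{R_\mu}g(\nabla H\cdot\tau)\,\tau+\frac{\p_MR_\mu}{\p_MG}(\nabla H\cdot n)\,n,\qquad \delta M=\frac{\nabla H\cdot n}{\p_MG}.
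$$
As $y$ goes around $0$, $\nabla H(y)$ takes every direction. This proves (b). For (a), choose the direction of $y$ so that $\delta Z_\mu$ is a positive multiple of $e$. Since $|\delta M|\leq|\delta Z_\mu|/\p_MR_\mu$, \eqref{2.4} shows that $Z_\mu\cdot e-\psi^\pm_\mu$ increases. If $g(x_0)=0$, then $\delta Z_\mu=2(P-\mu)\nabla H/f(u)$ and $\delta M=0$, and the same choice works.
\end{proof}

\begin{proposition}\label{pr3.1}
At every point where $u\leq\beta$,
\begin{align}
\dist(Y_0,K)&\leq S_0(u)&&\hbox{if } P\leq0,\label{3.4}\\
\dist(Y_0+R_0n,K)&\leq\max\{R_0,S_0(u)\}&&\hbox{if } P>0.\label{3.5}
\end{align}
\end{proposition}

\begin{proof}
Let $|e|=1$ and let $\mu>0$ be a regular value of $P$ in $\O$. Then $g>0$ on $\{P=\mu\}$, because $\nabla P$ vanishes with $\nabla u$. So $u<T_\mu$ on $\{P\leq\mu\}$. Let $L=Y_\mu\cdot e-S_\mu(u)$, and define a continuous function on $\bar\O$ by
$$
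\ell:=Z_\mu\cdot e-\psi^+_\mu\quad\hbox{on }\{P\geq\mu\},\qquad \ell:=L\quad\hbox{on }\{P\leq\mu\}.
$$
We claim that $\ell$ has no local maximum in $\O$. Lemma \ref{le3.1} covers $\{P>\mu\}$. With $A=\nabla u+S_\mu'(u)e$, a computation gives
\begin{equation}\label{3.6}
\nabla L=\tfrac12|A|^2e-(A\cdot e)A,\qquad|\nabla L|=\tfrac12|A|^2.
\end{equation}
Now $A=0$ only if $P=\mu$ and $n=-e$. This covers $\{P<\mu\}$.

Let $P(x_0)=\mu$. On the side $P>\mu$, \eqref{2.2} gives $S_\mu(u)-S_\mu(t_\mu)=R_\mu+o(R_\mu)$ as $x\to x_0$. Therefore
$$
\ell=L+R_\mu(1+n\cdot e)+o(R_\mu)\geq L+o(|x-x_0|).
$$
So $x_0$ is not a local maximum if $A(x_0)\neq0$. If $A(x_0)=0$, then $DA(x_0)=D^2u+f(u)\,n\otimes n$. This matrix is symmetric and traceless, and it is not zero because $\nabla P(x_0)\neq0$. By \eqref{3.6}, the Taylor expansion of $L-L(x_0)$ begins with a non-zero harmonic cubic. Such a cubic is positive somewhere in every half-plane, so $\ell$ exceeds $\ell(x_0)$ on the side $P<\mu$. The claim is proved.

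On $\p\O$ we have $\ell\leq Y_\mu\cdot e$. Hence $\ell\leq\max_{\p\O}Y_\mu\cdot e$ in $\O$. Where $u\leq\beta$, \eqref{2.2} gives $\psi_\mu^+\leq\max\{R_\mu,S_\mu(u)\}$. Let $\mu\downarrow0$ through regular values, and then maximize over $e$.
\end{proof}

\section{Solutions with nondegenerate critical points}

\subsection{The low levels}

\begin{proposition}\label{pr4.1}
$P>0$ in $\bar\O$, all the critical values of $u$ exceed $\beta$, and
\begin{equation}\label{4.1}
d:=\dist(Y_0,K)-S_0(u)>0\quad\hbox{on }\{0<u\leq\beta\}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{3.2}, and since $S_0'(0)=0$, we have $d>0$ at the points of $\O$ near $\p\O$. Let $t_1$ be the supremum of those $t\leq\beta$ for which $d>0$, off $\p\O$, on the component of $\{u\leq t\}$ containing $\p\O$. For $t<t_1$, \eqref{3.4} gives $P>0$, and so $g>0$, on this component. Hence it is an annulus, bounded by $\p\O$ and a level curve $C_t$.

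Consider a point where $d$ attains its minimum on $C_t$, and let $e$ be the gradient of $\dist(\cdot,K)$ at its image. By \eqref{3.2}, $n=\pm e$. If $n=e$, then $\dist(Y_0+R_0n,K)>S_0(u)+R_0$, which contradicts \eqref{3.5}. So $n=-e$, and
$$
d_n=-Q-gS_0'(u)=\tfrac12\big(g-S_0'(u)\big)^2>0.
$$
Thus $\min_{C_t}d$ increases with $t$. It follows that $d$, $P$ and $g$ remain positive as $t\uparrow t_1$, and the annulus continues beyond $t_1$. Consequently $t_1=\beta$, and there is a level curve $C_{t}$ with $t>\beta$.

It remains to see that $u>\beta$ inside this curve. The equation $-\varphi''=f(\varphi)$ has a positive solution with maximum $\beta$ and $\varphi(\pm\infty)=0$. In the closed disc bounded by $C_t$, we have $u>\varphi(x_1-s)$ for large $s$. By sliding and the strong maximum principle, this holds for every $s$.
\end{proof}

For the rest of this section, assume that all the critical points of $u$ are nondegenerate, and let $t_*>\beta$ be the least critical value. For $t<t_*$, the set $C_t=\{u=t\}$ is a Jordan curve, and so $\{u\geq t_*\}$ is connected. There are no local minima, since $f>0$ above $\beta$. If there is a local maximum at the level $t_*$, then $\{u\geq t_*\}$ is a point, and this is the only critical point. \emph{We suppose instead that all the critical points at the level $t_*$ are saddles}, and seek a contradiction.

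\subsection{The level curves of $P$}

Let $\mu_*=F(t_*)$. At a critical point of $u$ we have $P\geq\mu_*$ and $D^2P=-(\det D^2u)I$. So the saddles are strict local minima of $P$, and
$$
E:=\{x\in\bar\O:\ P\leq\mu_*,\ g>0\}
$$
is a compact subset of $\{u<t_*\}$. Let $b(\t)$ be the point of $\p\O$ with inner normal $n(\t)$, and let $P_b(\t)=P(b(\t))$. By \eqref{3.1}, $\t$ is constant along the gradient lines of $P$.

We claim that $\nabla P\neq0$ in $E$. Otherwise, take a zero $x_0\in E$ of $\nabla P$ with the least value of $P$. It lies in $\O$. By \eqref{3.1} and \eqref{3.3}, the leading terms of $\t-\t(x_0)$ and $P-P(x_0)$ are, up to a factor, conjugate harmonic polynomials of degree at least $2$. So two distinct gradient lines of $P$ descend from $x_0$. They stay in $E$ and meet no other zero of $\nabla P$. Hence both reach $\p\O$, necessarily at $b(\t(x_0))$. This is impossible, as only one gradient line passes through that point.

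Therefore, the gradient line from $b(\t)$ can be parameterized by the value $s$ of $P$. We write it as $\xi(\t,s)$. It is defined for $P_b(\t)\leq s<\mu_*$, and in any case for $s$ slightly larger than $P_b(\t)$. The map $\xi$ is inverse to $(\t,P)$, its range contains $\{P<\mu_*\}$, and
\begin{equation}\label{4.2}
\xi_\t=\frac{g^2}{|\nabla P|^2}\,(P_n\tau-P_\tau n).
\end{equation}

\begin{lemma}\label{le4.1}
At no point of $\{P<\mu_*\}$ is $\xi_\t$ a negative multiple of $\tau$.
\end{lemma}

\begin{proof}
Suppose $P_\tau=0>P_n$ at $x_0$, where $P<\mu_*$. Then $x_0\in\O$. Let $r_0=-g^2/P_n$ at $x_0$, and consider the \emph{increasing} radial solution with value $u(x_0)$ and slope $g(x_0)$ at $r_0$. Write its radius and energy as functions, $r(t)$ and $\Pi(t)$, of the height. Now $\Pi$ is decreasing. Downwards, the solution reaches the height $0$ at a positive radius, since its slope stays away from $0$. Upwards, there is a first height $t_1<t_*$ at which $\Pi=F_+:=\max\{F,0\}$. By Proposition \ref{pr4.1}, $P>F_+(u)$ in $\{u<t_*\}$. So we can fix $t_2\in(u(x_0),t_1)$ such that
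$$
v:=P-\Pi(u)>0\quad\hbox{on }C_{t_2}.
$$
Both $v$ and $\nabla v$ vanish at $x_0$.

For $0\leq t\leq t_2$ and $s>F_+(t)$, let
$$
\gamma(t,s)=\sqrt{2(s-F)},\qquad k(t,s)=\sqrt{(s-F_+)/N},\qquad N(t)=r^2(\Pi-F_+).
$$
Let $V(t,s)$ be the value at $0$, minus $\Pi(0)$, of the solution of $\pi'=-\gamma k$ through $(t,s)$. Then $V$ is locally $C^{1,1}$ and $V_s>0$. Since $\Pi$ is one of these solutions, $\mathcal V:=V(u,P)$ has the sign of $v$. Moreover, $\nabla\mathcal V=V_s(\nabla P+gk\nabla u)$, so $\mathcal V_n>0$ on $\p\O$. By \eqref{3.1}, $\D P=2g^{-2}(\nabla P-f\nabla u)\cdot\nabla P$. It follows that, for a bounded vector field $B$,
$$
\D\mathcal V+B\cdot\nabla\mathcal V=V_s\,g^2(k^2+gk')=\tfrac12V_s\,g^3k\,\big(J(u,P)-J(u,\Pi(u))\big).
$$
Here $k'$ is the derivative of $k$ along $\pi$, and
$$
J(t,s)=\frac{2F}{\gamma\sqrt{sN}}\quad\hbox{if }t<\beta,\qquad J(t,s)=-\frac{2f}{\gamma^2}\quad\hbox{if }t>\beta.
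$$
We have used that $N'/N=J(t,\Pi)$, which expresses $k^2+\gamma k'=0$ for $k=1/r$. In both ranges $J$ increases with $s$, so the right hand side has the sign of $\mathcal V$.

Apply the maximum principle in $\{u\leq t_2\}$. Every component of $\{v<0\}$ meets $\p\O$. Every component of $\{v>0\}$ meets $C_{t_2}$, so $\{v>0\}$ is connected. On the other hand, \eqref{3.1} also holds for the radial solution, and subtraction shows that $v$ solves a linear equation. By \eqref{3.3}, $v$ has at least four sectors of alternating sign at $x_0$. Join two positive sectors within $\O\cap\{v>0\}$. The resulting Jordan curve through $x_0$ separates a negative sector from $\p\O$, a contradiction.
\end{proof}

\subsection{A family of convex bodies}

For $0\leq\mu<\mu_*$, consider the Lipschitz Jordan curve
$$
\Gamma_\mu(\t):=\xi\big(\t,\max\{\mu,P_b(\t)\}\big).
$$
Inside it $P>\mu$, while on it and outside it $u<T_\mu$. Set $\rho=S_\mu(T_\mu)-S_\mu(u)$. Since $E$ is compact, there is a $\rho_0>0$, independent of $\mu$, such that $\rho\geq2\rho_0$ on $\Gamma_\mu$. Define
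$$
y_\mu(\t):=Y_\mu-(\rho-\rho_0)\,n\quad\hbox{at the point }\Gamma_\mu(\t).
$$
Along $\{P=\mu\}$ we have $dY_\mu=-gn\,du=n\,d\rho$. Hence
$$
y_\mu'(\t)=\big[(P_b-\mu)_+/\kappa+\rho-\rho_0\big]\,\tau(\t).
$$
So $y_\mu$ parameterizes the boundary of a $C^1$ convex body, $K_\mu$, with inner normal $n(\t)$. This body depends continuously on $\mu$. Let $h_\mu$ be its support function.

On $\Gamma_\mu$, for every unit vector $e$,
$$
Z_\mu\cdot e-\psi_\mu^-\leq Y_\mu\cdot e+S_\mu(u)\leq h_\mu(e)-\rho_0+S_\mu(T_\mu).
$$
By Lemma \ref{le3.1}, the same bound on $Z_\mu\cdot e-\psi_\mu^-$ holds inside $\Gamma_\mu$ if $\mu>0$. By \eqref{2.2}, $\psi^-_\mu\leq R_\mu-S_\mu(T_\mu)$ on $C_{T_\mu}$. Therefore
\begin{equation}\label{4.3}
Y_\mu\cdot e-R_\mu\,(1-n\cdot e)\leq h_\mu(e)-\rho_0\quad\hbox{on }C_{T_\mu}.
\end{equation}

Consider the regular closed curve $Y_\mu(C_{T_\mu})$. For $\mu=0$, $K_0$ is the parallel body of $K$ at distance $S_0(\beta)-\rho_0$. By \eqref{4.1}, the curve then misses $K_0$ and winds once around it. For $\mu$ close to $\mu_*$, $C_{T_\mu}$ has points close to a saddle, where $2R_\mu<\rho_0$. By \eqref{4.3}, their images lie in $K_\mu$.

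Fix the least $\mu\in(0,\mu_*)$ for which $Y_\mu(C_{T_\mu})$ meets $K_\mu$, say at $Y_\mu(x_1)$. The curve misses the interior of $K_\mu$ and winds once around it. If $e$ is the outer normal to $K_\mu$ at $Y_\mu(x_1)$, then $n(x_1)=\pm e$, and \eqref{4.3} excludes $n(x_1)=e$. Hence, by \eqref{3.2},
\begin{equation}\label{4.4}
Y_\mu\big(x_1-sn(x_1)\big)\in\operatorname{int}K_\mu\quad\hbox{for small } s>0.
\end{equation}

\begin{lemma}\label{le4.2}
There is a Jordan curve $C$, inside $\Gamma_\mu$ and surrounding $C_{T_\mu}$, such that $Y_\mu(C)$ misses $K_\mu$ and winds once around it.
\end{lemma}

This gives the desired contradiction. Between $C$ and $C_{T_\mu}$ we have $Q<\mu<P$, so $\det DY_\mu<0$. The number of preimages in this annulus of an interior point of $K_\mu$ is thus the difference of the two winding numbers, which is zero. This contradicts \eqref{4.4}.

\begin{proof}[Proof of Lemma \ref{le4.2}]
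We will lift the normals of $K_\mu$ by $Y_\mu$, after moving them slightly. For small $\eta>0$, let
$$
\Gamma(\t)=\xi(\t,s(\t)),\qquad s=\tfrac12\Big(\mu+P_b+\sqrt{(\mu-P_b)^2+\eta^2}\,\Big).
$$
Let $\mathcal A$ be the closed annulus between $\Gamma$ and $C_{T_\mu}$. On it, $Y_\mu$ is an orientation-reversing local diffeomorphism.

We have $\Gamma'=\xi_\t+cP_b'\xi_s$ with $0<c<1$, and $c\to0$ as $\eta\to0$ where $P_b<\mu$. On $\p\O$, both $\xi_\t$ and $\xi_\t+P_b'\xi_s=\tau/\kappa$ have a positive $\tau$-component. Hence
$$
\Theta=\{\t:\ P_b(\t)<\mu,\ \ \xi_\t(\t,\mu)\cdot\tau\leq0\}
$$
is compact, and $\Gamma'\cdot\tau>0$ outside any given neighborhood of $\Theta$ if $\eta$ is small. By Lemma \ref{le4.1}, $\xi_\t(\t,\mu)\cdot n\neq0$ on $\Theta$. Choose a smooth $\chi(\t)$, supported near $\Theta$ and non-zero on $\Theta$, with the sign of $\xi_\t(\t,\mu)\cdot n$. Then $\vartheta=\t-\sqrt\eta\,\chi$ increases with $\t$, and
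$$
DY_\mu\Gamma'\cdot\tau(\vartheta)=(s-\mu)(\Gamma'\cdot\tau)\cos(\sqrt\eta\,\chi)+(\mu-Q)(\Gamma'\cdot n)\sin(\sqrt\eta\,\chi)>0.
$$
Indeed, the second term is non-negative. Near $\Theta$ it is of order $\sqrt\eta$ and the first is $O(\eta)$. Elsewhere the first term is positive.

Consequently, the segment
$$
l\mapsto Y_\mu(\Gamma(\t))-l\,n(\vartheta),\qquad 0\leq l\leq\rho(\Gamma(\t))-\rho_0/2,
$$
has a lift from $\Gamma(\t)$ which enters $\mathcal A$ transversally. Call it a ray, and continue it as long as it remains in the interior of $\mathcal A$. On $\mathcal A$,
$$
|d\rho|=gS_\mu'(u)\,|n\cdot dx|\leq(\mu-Q)\,|n\cdot dx|\leq|dY_\mu|.
$$
So $\rho\geq\rho_0/2$ on the rays, and they do not reach $C_{T_\mu}$.

Two different rays do not meet. Otherwise, parts of them and an arc $\Gamma([\t_1,\t_2])$, $\t_1<\t_2$, would bound a disc in $\mathcal A$. Give $\mathcal A$ the flat metric induced by $Y_\mu$. Let $\alpha_i\in(0,\pi)$ be the angle from $\Gamma'(\t_i)$ to the ray. Since $Y_\mu$ reverses orientation, the arc has total curvature $-(\vartheta_2-\vartheta_1)-\alpha_2+\alpha_1$. The exterior angles at its ends are $\pi-\alpha_1$ and $\alpha_2$, and the third is at most $\pi$. The sum is less than $2\pi$, contrary to the Gauss--Bonnet formula.

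Each ray is injective, and the initial parts of the rays cover a neighborhood of $\Gamma$ in $\mathcal A$. So no ray returns to $\Gamma$, and all the segments lift completely. Their endpoints form a Jordan curve $C$, homotopic to $\Gamma$ in $\mathcal A$. As $\eta\to0$, $Y_\mu(C)$ converges uniformly to $y_\mu-\rho_0n/2$, an outer parallel curve of $K_\mu$.
\end{proof}

We have proved the following.

\begin{proposition}\label{pr4.2}
If all the critical points of $u$ are nondegenerate, there is only one.
\end{proposition}

\section{Perturbation and approximation}

\noindent In this section $f$ either satisfies (H) or equals $t-t^p$. Let $u\geq0$ solve $-\D u=f(u)$, with $u=0$ on $\p\O$. Assume that
\begin{equation}\label{5.1}
\omega:=\{u>0\}\ \hbox{ is connected, and }\ \nabla u\not\equiv0\ \hbox{ on }\p\O.
\end{equation}
Let $\mathcal N$ be a small disc, centered on $\p\O$, such that $\nabla u\neq0$ in $\bar{\mathcal N}\cap\bar\O$. For small $X\in C_c^\infty(\mathcal N;\R^2)$, the domain $\O_X=(I+X)\O$ still has positive curvature. Let $\D_X$ be the Laplacian of $\O_X$, pulled back to $\O$. Given $x_0\in\omega\setminus\bar{\mathcal N}$, let $j(v)\in\R^5$ consist of the value, the gradient and the traceless part of the Hessian of $v$ at $x_0$.

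Let $\mathcal H$ be the Hilbert space of those $\phi\in H_0^1(\O)$ which vanish a.e.\ outside $\omega$ and satisfy $\int_\omega|f'(u)|\phi^2<\infty$. Testing the equation of $u$ with $\phi^2/(u+\delta)$ shows that $\phi\nabla u/u\in L^2(\omega)$. By cutting off where $u$ is small, it follows that $C_c^\infty(\omega)$ is dense in $\mathcal H$. Set
$$
\mathcal B(\phi,\psi)=\int_\omega\big(\nabla\phi\cdot\nabla\psi-f'(u)\phi\psi\big).
$$
The linearization of $-\D_Xv-f(v)$ at $(u,0)$ leads to the problem
\begin{equation}\label{5.2}
\phi\in\mathcal H,\qquad\mathcal B(\phi-X\cdot\nabla u,\psi)=\int k\psi\quad\hbox{for all }\psi\in\mathcal H.
\end{equation}

\begin{lemma}\label{le5.1}
For every $k\in L^2(\O)$, \eqref{5.2} has a solution $(\phi,X)$. If $k=0$, then $j(\phi)$ can be prescribed. A finite-dimensional space of fields $X$ suffices for both assertions.
\end{lemma}

\begin{proof}
The form $\mathcal B$ is coercive up to a compact term, so the Fredholm alternative holds. Let $\mathcal H_0$ be its kernel. For $\psi\in\mathcal H$, let $\Lambda\psi$ be the functional $X\mapsto\mathcal B(X\cdot\nabla u,\psi)$.

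Suppose $\Lambda\psi=0$. Every function in $C_c^\infty(\mathcal N)$ is a $C^1(\bar\O)$ limit of functions $X\cdot\nabla u$. So $\psi$, extended by zero, solves $\D\psi+f'(u)\psi=0$ in $\mathcal N$. The potential lies in $L^q$ for some $q>1$, and unique continuation holds for such potentials in the plane \cite{ABG}. Hence $\psi=0$ in $\mathcal N$. As $\omega$ is connected, $\Lambda$ is injective on $\mathcal H_0$. Thus $X$ can be chosen to meet the finitely many solvability conditions.

Let $B\Subset\omega$ be a small disc about $x_0$. Suppose that $k\in L^2(B)$ is orthogonal to every $\phi$ arising from the homogeneous problem. Then $k\perp\mathcal H_0$, so $\mathcal B(\psi,\cdot)=k$ for some $\psi\in\mathcal H$. If $X$ is annihilated by $\Lambda\mathcal H_0$, the homogeneous problem has a solution $(\phi,X)$, and $\Lambda\psi(X)=\int k\phi=0$. So $\Lambda\psi\in\Lambda\mathcal H_0$, and we may assume that $\Lambda\psi=0$. Then $\psi=0$ outside $B$, and so $k$ is orthogonal to all the solutions of $\D\phi+f'(u)\phi=0$ in $\bar B$. Hence these are $L^2(B)$ limits of the functions $\phi$ above, and their jets converge too. By perturbation from the harmonic polynomials, their jets fill $\R^5$ if $B$ is small.
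\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1.2}:}
By compactness, one finite-dimensional space of fields serves in Lemma \ref{le5.1} for all $x_0$ near the critical set. By the implicit function theorem, the solutions $(v,X)$ of $-\D_Xv=f(v)$ near $(u,0)$ form a finite-dimensional $C^1$ manifold, on which $j$ is a submersion for each such $x_0$. They are positive, being $C^1$-close to $u$. By Sard's theorem, those with only nondegenerate critical points are dense.

Suppose $x_0$ is a degenerate critical point of $u$. Keep the value and the gradient at $x_0$, and slightly enlarge the traceless part of the Hessian. This gives a solution with a nondegenerate saddle, which persists for nearby solutions. That contradicts Proposition \ref{pr4.2} in $\O_X$. So $u$ has no degenerate critical points, and Proposition \ref{pr4.2} applies to it. \hfill$\Box$

\begin{lemma}\label{le5.2}
Under {\rm (H)}, each tangent radial solution $U_{M(x)}$ reaches the height $0$ with $\Pi>0$.
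\end{lemma}

\begin{proof}
We may assume that $u$ is not radial. The assertion is true for $x\in\p\O$, and it is inherited by larger values of $M$. So it suffices to show that $M(x)$ attains its minimum on $\p\O$. By Lemma \ref{le3.1}(b), the only other candidate is the maximum point $x_0$ of $u$. In that case $g\geq G(M_1,u)$ near $x_0$, where $M_1=u(x_0)$. The ascending gradient line from $x$ then reaches $x_0$ with length at most $r(M_1,u(x))$. Hence $u\leq U_{M_1}(|\cdot-x_0|)$ near $x_0$. By the strong maximum principle $u$ is radial, a contradiction.
\end{proof}

Let $M_*=U_*(0)$, and let $G_*(t)$ be the value of $|U_*'|$ at the height $t$.

\begin{proposition}\label{pr5.1}
Let $f(t)=t-t^p$ and assume \eqref{5.1}. Then $u$ has exactly one critical point in $\omega$, which is nondegenerate, and
\begin{equation}\label{5.3}
|\nabla u|\geq G_*(u)\quad\hbox{on }\{0<u<M_*\}.
\end{equation}
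\end{proposition}

\begin{proof}
We regularize the absorption, as in \cite{LRZ}. Let $m_\e>0$ be smooth, even and convex, with $m_\e(t)=|t|$ for $|t|\geq\e$. Set $\gamma_\e(t)=t\,m_\e(t)^{p-1}$ and $\gamma_0(t)=|t|^{p-1}t$. These functions are increasing, $\gamma_\e\to\gamma_0$ uniformly, and $f_\e=t-\gamma_\e$ satisfies (H).

\emph{Step 1: approximation.} We claim that, for small $\e>0$ and $j_0$ close to $j(u)$, problem \eqref{1.2} for $f_\e$ has a solution $v$ in some $\O_X$ with $j(v)=j_0$. Moreover, $v\to u$ in $C^2_{\rm loc}(\omega)$ as $\e\to0$ and $j_0\to j(u)$.

Let $\mathcal E=L^2(\O)\cap C^{1/2}(\bar B)$, with $B\Subset\omega$ a disc about $x_0$. For $h\in\mathcal E$, let $v=\mathcal S_\e(h,X)\in H^1_0(\O)$ solve $-\D_Xv+\gamma_\e(v)=h$. Then
\begin{equation}\label{5.4}
-\D_X(v-u)+q\,(v-u)=h-u+(\D_X-\D)u+\gamma_0(u)-\gamma_\e(u),
\end{equation}
where $q\geq0$ is a difference quotient of $\gamma_\e$. So the norm of $v-u$ in $H^1\cap L^\infty$ is controlled by the $L^2$ norm of the right hand side. By interior estimates near $\bar B$, the maps $\mathcal S_\e$ and $j\circ\mathcal S_\e$ are continuous and compact near $(u,0)$, with values in $\mathcal E$ and $\R^5$. They converge uniformly as $\e\to0$.

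For $\e=0$ they are Fr\'echet differentiable at $(u,0)$. To see this, let $(h,X)\to(u,0)$ along a sequence and divide \eqref{5.4} by $\|(h-u,X)\|$. The resulting quotients $\phi_i$ have $\int|\nabla\phi_i|^2+q\phi_i^2$ bounded. Also, $q\to pu^{p-1}$ in $\omega$ and $q\to\infty$ outside $\omega$. So any weak limit lies in $\mathcal H$ and solves the linearized equation in $\omega$. That equation has a unique solution in $\mathcal H$, because $C_c^\infty(\omega)$ is dense. By compactness, the convergence is strong in $\mathcal E$ and the jets converge.

Consider $\mathcal F_\e(h,X)=\big(h-\mathcal S_\e(h,X),\ j(\mathcal S_\e(h,X))\big)$. By Lemma \ref{le5.1}, $D\mathcal F_0(u,0)$ is onto. It has a finite-dimensional kernel, and hence a bounded right inverse $\mathcal R$. The map
$$
y\mapsto y-\mathcal F_\e\big((u,0)+\mathcal Ry\big)+(0,j_0)
$$
is compact. Given a small ball about $0$, it maps this ball into itself once $\e$ and $|j_0-j(u)|$ are small enough. Schauder's theorem gives a solution of $-\D_Xv=f_\e(v)$ with $j(v)=j_0$, uniformly close to $u$. Since $f_\e>0$ in $(-1,0)$, the maximum principle gives $v\geq0$, and then $v>0$. The claim follows.

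\emph{Step 2: critical points.} If $x_0\in\omega$ were a degenerate critical point, $j_0$ could be chosen so that $v$ has a saddle at $x_0$. This contradicts Theorem \ref{th1.2}. Nondegenerate critical points persist for $v$, so there is only one.

\emph{Step 3: the gradient bound.} The radial solutions for $f$ and $f_\e$ agree above the height $\e$. Let $\beta<M<M_*$. If the energy of $U_M$ stayed positive at all positive heights, Lemma \ref{le2.1} would give $\sqrt{-2F}<G(M,\cdot)\leq G_*$ near $0$. Then $U_M$ would reach $0$ with zero slope at a finite radius, contrary to (K1). So its energy becomes negative at a positive height, and the same holds for $f_\e$ if $\e$ is small. By Lemma \ref{le5.2}, all the radial solutions tangent to $v$ have maxima larger than $M$. By Lemma \ref{le2.1}, $|\nabla v|\geq G(M,v)$ at the heights where $U_M$ has positive energy. Let $v\to u$, and then $M\uparrow M_*$.
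\end{proof}

\section{The classification}

\noindent The change of variables $u(x)=(a/\l)^{1/(1-p)}\tilde u(\sqrt\l\,x)$ reduces \eqref{1.1} to the case $a=\l=1$. The condition $\l\geq\Sigma_1$ then says that $\O$ contains an open disc of radius $R_*$.

\begin{proposition}\label{pr6.1}
Let $f(t)=t-t^p$ and assume \eqref{5.1}. Then $\omega$ is convex, and $\O$ contains no open disc of radius $R_*$.
\end{proposition}

\begin{proof}
By \eqref{5.3}, the descending gradient line from a point $x$ with $0<u(x)<M_*$ reaches $\p\omega$ with length at most $R_*-U_*^{-1}(u(x))$. Hence
\begin{equation}\label{6.1}
u(x)\geq U_*\big((R_*-\dist(x,\p\omega))_+\big)\quad\hbox{in }\omega.
\end{equation}

\emph{Step 1.} No disc $B'$ of radius larger than $R_*$ touches $\p\omega$ locally from inside at a point $x_0\in\O$.

Otherwise, take a disc $B=B_R(z)\subsetneq B'$, tangent at $x_0$, with $R>R_*$. Near $x_0$ the function $\underline u=U_*(|x-z|-R+R_*)$ is a subsolution, because $U_*'\leq0$. On a small circle about $x_0$, \eqref{6.1} gives $u>\underline u$ at all points of $\bar B$. So $u\geq\underline u$ still holds on this circle after a small translation of $\underline u$ which makes $\underline u(x_0)>0$. Since $f$ is decreasing near $0$, the comparison principle gives $u(x_0)>0$, a contradiction.

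If $\omega$ were not convex, it would contain two sides of a triangle but not the third. Sweep this triangle from their common vertex by segments parallel to the third side. The first contact with $\p\omega$ lies in $\O$ and contradicts Step 1. So $\omega$ is convex.

\emph{Step 2.} Multiplying the equation by $\nabla u$ gives $\int_{\p\O}|\nabla u|^2\nu\,ds=0$, where $\nu$ is the outer normal. Since the curvature is positive and $\nabla u\not\equiv0$ on $\p\O$,
\begin{equation}\label{6.2}
\hbox{every open half-circle contains a normal $\nu(x)$ with $\nabla u(x)\neq0$.}
\end{equation}
Let $h\leq h_\O$ be the support functions of $\omega$ and $\O$. They agree at these normals. So the components of $\{h<h_\O\}$ are arcs of length less than $\pi$.

Suppose $B=B_{R_*}(z)\subset\O$. We claim that $B\subset\omega$. If not, $h-h_B$ is negative somewhere in one of these arcs, $I$, and non-negative at its ends. Let $\t_0$ be the midpoint of $I$. For small $\delta>0$, the function $(h-h_B-\delta)/\cos(\t-\t_0)$ attains its minimum on $\bar I$ at some $\t_1\in I$. Thus there is a disc $B'$, of radius $R_*+\delta$, such that $h\geq h_{B'}$ in $I$, with equality at $\t_1$.

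The support point $x_1$ of $B'$ in the direction $\t_1$ then lies on $\p\omega$, and $\t_1$ is the only normal direction of $\omega$ at $x_1$. Since $h(\t_1)<h_\O(\t_1)$, it follows that $x_1\in\O$. The normals of $\omega$ near $x_1$ belong to $I$, so $B'\subset\omega$ near $x_1$. This contradicts Step 1.

\emph{Step 3.} Now $B\subset\omega$, and \eqref{6.1} gives $u\geq U:=U_*(|\cdot-z|)$. Both $U$ and $\nabla U$ vanish on $\p B$, so
$$
0=\int_B(u\D U-U\D u)=\int_BuU\,(U^{p-1}-u^{p-1}).
$$
Hence $u=U$ in $B$, and $\omega=B$. Then $\nabla u\equiv0$ on $\p\O$, contrary to \eqref{5.1}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1.1}:}
At an interior zero of $u$, both $\nabla u$ and $D^2u$ vanish, the latter because it is non-negative and traceless. So the restriction of $u$ to any component of $\{u>0\}$, extended by zero, is again a solution. If its gradient vanishes on $\p\O$, it solves the equation in $\R^2$, and by (K2) it is a translate of $U_*$. This requires $\l\geq\Sigma_1$. Otherwise it satisfies \eqref{5.1}, and Proposition \ref{pr6.1} gives $\l<\Sigma_1$. This proves (b), since the sums listed there are clearly solutions.

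If $\l<\Sigma_1$, every component is convex and satisfies \eqref{6.2}. Two components would be separated by a line. This line divides $\p\O$ into two arcs, and the normals along one of them lie in a closed half-circle, contrary to \eqref{6.2}. So there is only one component, and Proposition \ref{pr5.1} completes the proof of (a). \hfill$\Box$

\medskip
The consequences listed in the introduction follow at once. For $\l\geq\Sigma_1$, the number of bumps is $\int u/\int\hat u_\l$, which is continuous. Also $\Sigma_2>\Sigma_1$, since $\p\O$ contains no segment and so the largest inscribed disc is unique. Hence each $\ms D_j^+$ is open and closed.

\section{Final comments}

\noindent For $\l\geq\Sigma_1$, the one-bump solutions are parameterized by the convex set $\{x:\dist(x,\R^2\setminus\O)\geq R_*/\sqrt\l\}$. So all of them belong to $\ms D^+$. This component therefore passes through a single solution at $\l=\Sigma_1$, supported in the largest inscribed disc, and then opens into a two-dimensional family.

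One feature of the one-dimensional classification has not been recovered. We have determined the shape of every solution for $\sigma_1<\l<\Sigma_1$, but we have not proved that there is only one. That question remains open. The method also depends on the conservation law defining $Y_\mu$ and on planar topology, so it does not cover non-constant weights or dimensions $N\geq3$.

\begin{thebibliography}{99}

\bibitem{ABG} W. O. Amrein, A. M. Berthier and V. Georgescu, $L^p$-inequalities for the Laplacian and unique continuation, \emph{Ann. Inst. Fourier} 31 (1981), 153--168.

\bibitem{BCDT} D. Bartolucci, P. Cosentino, R. Dutta and P.-D. Thizy, Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains, arXiv:2612.01713.

\bibitem{CC} X. Cabr\'e and S. Chanillo, Stable solutions of semilinear elliptic problems in convex domains, \emph{Selecta Math.} 4 (1998), 1--10.

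\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong and Y. Zhou, Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains, arXiv:2611.39692.

\bibitem{CEF} C. Cort\'azar, M. Elgueta and P. Felmer, On a semilinear elliptic problem in $\R^N$ with a non-Lipschitzian nonlinearity, \emph{Adv. Differential Equations} 1 (1996), 199--218.

\bibitem{DY} E. N. Dancer and S. Yan, Effect of the domain geometry on the existence of multipeak solutions for an elliptic problem, \emph{Topol. Methods Nonlinear Anal.} 14 (1999), 1--38.

\bibitem{DGM} F. De Regibus, M. Grossi and D. Mukherjee, Uniqueness of the critical point for semi-stable solutions in $\R^2$, \emph{Calc. Var. Partial Differential Equations} 60 (2021), Paper 25.

\bibitem{DHI} J. I. D\'iaz, J. Hern\'andez and Y. Il'yasov, On the existence of positive solutions and solutions with compact support for a spectral nonlinear elliptic problem with strong absorption, \emph{Nonlinear Anal.} 119 (2015), 484--500.

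\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, Symmetry and related properties via the maximum principle, \emph{Comm. Math. Phys.} 68 (1979), 209--243.

\bibitem{HNS} F. Hamel, N. Nadirashvili and Y. Sire, Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples, \emph{Amer. J. Math.} 138 (2016), 499--527.

\bibitem{HW} P. Hartman and A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, \emph{Amer. J. Math.} 75 (1953), 449--476.

\bibitem{KK} H. G. Kaper and M. K. Kwong, Free boundary problems for Emden--Fowler equations, \emph{Differential Integral Equations} 3 (1990), 353--362.

\bibitem{Kw} M. K. Kwong, Uniqueness of positive solutions of $\D u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105 (1989), 243--266.

\bibitem{Lin} C.-S. Lin, Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$, \emph{Manuscripta Math.} 84 (1994), 13--19.

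\bibitem{LRZ} J. L\'opez-G\'omez, P. H. Rabinowitz and F. Zanolin, Non-negative solutions of a sublinear elliptic problem, arXiv:2403.04396.

\bibitem{Mira} P. Mira, Overdetermined elliptic problems in topological disks, \emph{J. Differential Equations} 264 (2018), 6994--7005.

\bibitem{SZ} J. Serrin and H. Zou, Symmetry of ground states of quasilinear elliptic equations, \emph{Arch. Rational Mech. Anal.} 148 (1999), 265--290.

\bibitem{Tr} M. Traizet, Classification of the solutions to an overdetermined elliptic problem in the plane, \emph{Geom. Funct. Anal.} 24 (2014), 690--720.

\bibitem{Zh} Y. R.-Y. Zhang, Strictly stable solutions in uniformly convex planar domains may have nonconvex superlevel sets, arXiv:2607.06031.

\end{thebibliography}

\end{document}
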